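\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\Z{{\mathbb Z}}
\def\Pr{{\mathbb P}}
\def\Ex{{\mathbb E}}
\def\Cc{{\mathcal C}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Coexistence in three-neighbour growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study competition on $\Z^d$ in which an uncoloured site takes a colour at rate $1$ if it has one or two neighbours of that colour, and instantly if it has at least three. We prove that, for every $d\ge3$, two colours started from any two sites both survive with positive probability. This confirms, in every dimension $d\ge3$, the three-neighbour case of a conjecture of Ahlberg, Griffiths, Janson and Morris. In fact $2d$ colours can coexist, each taking over the pyramid spanned by one face of a cube. The main step is to show that the speed of a flat face of diameter about $n$ is governed by its area, up to an error smaller than any prescribed power of $1/\log n$.
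\end{abstract}

\section{Introduction}

When two species of equal strength spread through a lattice, can both grow for ever? For Richardson's model on $\Z^2$, H\"aggstr\"om and Pemantle~\cite{HP} proved that they can. Garet and Marchand~\cite{GM} and Hoffman~\cite{H05} extended this to all dimensions and to more general passage times, and Hoffman~\cite{H08} showed that four species can coexist in the plane. Recently Amir, Elboim and Kozma~\cite{AEK} showed that equal rates are necessary for two species in the plane. The proofs of coexistence rely on additivity: each site is reached along a single path, so the competition is decided by comparing distances in a random metric.

No such metric is available when neighbours cooperate, as they do in the nucleation and growth models of Kesten and Schonmann~\cite{KS} and Cerf and Manzo~\cite{CM}. Ahlberg, Griffiths, Janson and Morris~\cite{AGJM} found that cooperation can destroy coexistence. If two neighbours of the same colour infect a site of $\Z^2$ instantly, then only one of two colours survives. Ahlberg and Fransson~\cite{AF} proved the same for any number of colours. It was conjectured in~\cite{AGJM} that this is special to the threshold two, and that coexistence returns as soon as three neighbours are needed.

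In this paper we prove that it does, for threshold three and in every dimension $d\ge3$. As far as we know, this is the first proof of coexistence in any of these cooperative models.

\subsection{Competition in higher dimensions}

The \emph{$r$-neighbour growth model} on $\Z^d$ is defined as follows. Each site has an independent Poisson clock of rate $1$ for each colour. When the clock of an uncoloured site rings, the site takes the corresponding colour, provided that it has a neighbour of that colour. Any uncoloured site with at least $r$ neighbours of one colour takes that colour instantly. Colours never change, and a colour \emph{survives} if it is given to infinitely many sites.

Conjecture~1.7 of~\cite{AGJM} asserts that there is almost surely a single survivor, for every finite initial configuration, if and only if $r=2$. The heuristic offered for it concerns the range $d\ge r\ge3$, where the speed of a face is only polylogarithmic in its size. Our first theorem is the following.

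\begin{thm}\label{thm:two}
Let $d\ge3$, and start the three-neighbour growth model on $\Z^d$ from one red site and one blue site. Then both colours survive with positive probability.
\end{thm}

The proof also shows how the colours share space. Let $U=\{\pm e_1,\dots,\pm e_d\}$. For $u\in U$ and $x\in\Z^d$, write $x_u=x\cdot u$, and let $|x|_u$ be the largest absolute value of the other $d-1$ coordinates of $x$.

\begin{thm}\label{thm:pyramids}
Let $d\ge3$, and assign a colour $\varphi(u)$ to each $u\in U$ in any way. Start the three-neighbour growth model from the $2d$ sites $2u$, where $2u$ has colour $\varphi(u)$. Then with positive probability the following holds for all $u\in U$ and $\varepsilon>0$: all but finitely many of the sites $x$ with
$$x_u\ge(1+\varepsilon)|x|_u$$
receive colour $\varphi(u)$. In particular, $2d$ colours can coexist, each on a set of density $1/(2d)$.
\end{thm}

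We do not treat thresholds $r\ge4$, or $r=3$ in the plane; see Section~\ref{sec:open}. From now on $r=3$ and $d\ge3$.

\subsection{The speed of a face}

Suppose that red protrudes from one face of a growing cube. The other colours can advance in that direction only through the thin frame that surrounds the protrusion. Red should be safe, because the frame has smaller area than the red face and so moves more slowly. However, the frame has the larger diameter, and the two areas are expected to differ only by a factor of about $\log n$, where $n$ is the size of the cube. The two speeds then agree to first order, so even a sharp threshold of the kind known for bootstrap percolation~\cite{Hol,BBDM} would not separate them.

To state what we prove instead, put $D=d-1$ and write sites as $(y,j)\in\Z^D\times\Z$. We call $j$ the \emph{height}, and the sites of height $j$ form \emph{layer $j$}. For a finite set $\Lambda\subset\Z^D$, the \emph{cylinder process over $\Lambda$} is the one-colour model confined to $\Lambda\times\Z$, started with all sites of height at most $0$ occupied. A layer is \emph{full} if all of its sites over $\Lambda$ are occupied.

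Throughout, $n$ is large and $L=\log n$. An \emph{$n$-box} is a box in $[-n^2,n^2]^D$ whose sides all have length at least $n^{1/2}$. An \emph{$n$-wall} is a union of at most $2D$ $n$-boxes. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$, uniformly in the parameters involved.

\begin{thm}\label{thm:speed}
There is a constant $B=B(d)\ge1$ such that the following holds for every fixed $A\ge1$ and all large $n$. Let $I=[L^{-A}n^D,L^An^D]$. There is a non-decreasing function $v=v_n\colon I\to[1,L^B]$ with these properties, for all $V\in I$ and $n^{1/2}\le t\le n$.
\begin{itemize}
\item[$(a)$] If $\Lambda$ is an $n$-box with $|\Lambda|\ge2V$, then w.v.h.p.\ the first $\lfloor(v(V)-L^{-A})t\rfloor$ layers of the cylinder process over $\Lambda$ are full at time $t$.
\item[$(b)$] If $\Lambda$ is an $n$-wall with $|\Lambda|\le V/2$, then w.v.h.p.\ the cylinder process over $\Lambda$ occupies no site above height $(v(V)+L^{-A})t$ at time $t$.
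\item[$(c)$] If $L^BV\in I$, then $v(L^BV)\ge v(V)+L^{-B}$.
\item[$(d)$] $\max_Iv/\min_Iv\to1$ as $n\to\infty$.
\end{itemize}
\end{thm}

It is essential that $B$ does not depend on $A$, since this lets us make the errors in $(a)$ and $(b)$ much smaller than the gain in $(c)$.

\subsection{A word on the methods}

We never compute the speed. A layer is filled when a droplet appears somewhere in it, and we show that everything that happens before this moment is local, even though several layers may be growing at once. This is done in Section~\ref{sec:local}, after some preliminaries in Section~\ref{sec:prelim}. It uses two standard devices from bootstrap percolation: the intermediate-scale argument of Aizenman and Lebowitz~\cite{AL}, and the slicing into slabs of width two of Cerf and Cirillo~\cite{CC}.

Locality allows us, in Section~\ref{sec:area}, to cut a face into independent cells and reassemble them in a different shape. This gives $(a)$ and $(b)$. In Section~\ref{sec:schedule} we obtain $(c)$ and $(d)$ from a single local event, by varying the rate of the clocks. In Section~\ref{sec:proof} we deduce Theorems~\ref{thm:two} and~\ref{thm:pyramids}, and Section~\ref{sec:open} lists some open problems.

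\section{Growth in a cylinder}\label{sec:prelim}

Distances and diameters are measured in the $\ell^\infty$ norm, while connectivity refers to nearest neighbours. A quantity is \emph{polylogarithmic} if it is at most $L^\alpha$ for a constant $\alpha$. We set
$$\delta=L^{-1/2}.$$
We often intersect polynomially many events that hold w.v.h.p. We also use without comment that one-colour growth is monotone in the initial set, in the region to which it is confined, and in the set of rings.

Say that a finite set $W$, listed in some order, is \emph{built} from a set of \emph{seeds} if each site of $W$ is a seed or has two earlier neighbours in $W$. The first lemma is a form of the argument of Aizenman and Lebowitz.

\begin{lma}\label{lma:AL}
Let $W$ be built from some seeds, and suppose that it has a component of diameter at least $a\ge1$. Consider the first initial segment of $W$ with a component of diameter at least $a$. That component has diameter at most $2a$ and contains at least $a/2$ seeds.
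\end{lma}

\begin{proof}
The component is formed by adding one site to components of diameter at most $a-1$, which gives the first bound. In some direction it crosses at least $a/2$ disjoint slabs of width two. Its first site in such a slab has only one neighbour outside the slab, and no earlier neighbour in $W$ inside it. That site is therefore a seed.
\end{proof}

For $2\le m\le n^{1/2}$, let $S(m)$ be the event that every axis-parallel segment of $m$ sites in $[-n^3,n^3]^d$ contains a site that rings in every subinterval of $[0,n^3]$ of length $L^2/m$. A given segment is silent for a given time $L^2/(2m)$ with probability $e^{-L^2/2}$, so $S(m)$ holds w.v.h.p.

\begin{lma}\label{lma:spread}
Suppose that $S(m)$ holds, and consider one-colour growth over an $n$-box $\Lambda$, with $|k|<n^3$ and $t\le n^3$. Suppose that layer $k$ is full at time $t-L^2/m$. Suppose also that, at time $t$, layers $k+1$ and $k+2$ contain a connected occupied set of diameter at least $m$ that meets layer $k+1$. Then layer $k+1$ is full at time $t$.
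\end{lma}

\begin{proof}
If a site of layer $k+1$ has an occupied neighbour in that layer and an occupied site above it, then it has three occupied neighbours. Walking along the connected set, we see that its projection to layer $k+1$ is occupied at time $t$.

Since layer $k$ is full, layer $k+1$ is closed under the two-neighbour rule. So if an occupied box in this layer has an occupied site next to one of its faces, then the whole slab along that face is occupied. Hence the projection lies in an occupied box $Q$ that has no occupied neighbour in the layer. Some side of $Q$, say in direction $e_1$, has more than $m$ sites. Every segment of $m$ sites in the layer contains an occupied site, so $Q$ spans $\Lambda$ in all directions other than $e_1$. As $D\ge2$, the same reasoning now applies to direction $e_1$.
\end{proof}

\begin{lma}\label{lma:nucleate}
Fix a cube in $\Z^D$ and a time interval of length $\delta/2$. With probability at least $e^{-O(\sqrt L)}$, the sites of the cube that ring in this interval fill the cube under the two-neighbour rule.
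\end{lma}

\begin{proof}
Start from a corner and add one slab at a time, cycling through the $D$ directions. It suffices that the corner rings and that each slab contains a site that rings. The slabs in the $k$th cycle have at least $k$ sites, so the probability is at least $(1-e^{-\delta/2})\prod_{k\ge1}(1-e^{-k\delta/2})^D=e^{-O(1/\delta)}$.
\end{proof}

\section{Clusters stay small}\label{sec:local}

We will compare the cylinder process with processes in which whole layers are filled by decree. In this section we treat all such processes at once.

Let $\Lambda\subset[-n^2,n^2]^D$. A \emph{history} over $\Lambda$ starts from the sites of $\Lambda\times\Z$ of height at most $0$, and carries a counter called the \emph{level}, initially $0$. It consists of moves of three kinds, made in $\Lambda\times\Z$ at non-decreasing times:
\begin{itemize}
\item a \emph{ring move} occupies a site that has an occupied neighbour, at a time when its clock rings;
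\item a \emph{bootstrap move} occupies a site that has at least three occupied neighbours;
\item a \emph{fill} raises the level from $k$ to $k+1$ and occupies all of layer $k+1$.
\end{itemize}
Let $t_j$ be the time of the $j$th fill, with $t_j=0$ for $j\le0$. \emph{Phase $k$} is the part of the history during which the level is $k$. Sites occupied by ring or bootstrap moves are \emph{grown}, and those occupied by ring moves are \emph{ring sites}. A \emph{cluster} is a component of the set of grown sites at a given stage. Occupied sites above the level are called \emph{active}, and they are all grown.

When a site is grown, all of its occupied neighbours are active, except possibly the one directly below it. This has two consequences.
\begin{itemize}
\item[(H1)] For every $j$, the grown sites of height at least $j$ are built from their ring sites.
\item[(H2)] The first site of a cluster lies just above the level at the time it is grown. Hence a cluster with heights in $[j,j']$ is grown during phases $j-1,\dots,j'-1$.
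\end{itemize}

At level $k$, an \emph{$m$-trigger} is a connected set of occupied sites in layers $k+1$ and $k+2$ that meets layer $k+1$ and has diameter at least $m$. A history is \emph{$m$-regular} if no phase lasts longer than $\delta$, and no site is grown while an $m$-trigger is present.

\begin{prop}\label{prop:local}
Let $m\ge2$ be polylogarithmic, and let $\mu=\lceil mL^5\rceil$. Then w.v.h.p., in every $m$-regular history over $\Lambda$ with at most $n$ fills, all clusters have diameter at most $\mu$.
\end{prop}

By (H2), it follows that at level $k$ no occupied site has height greater than $k+\mu+1$.

\begin{proof}
Let $m\le L^\alpha$, and fix an integer $K>2(d+1)(\alpha+6)+1$. Define constants
$$\rho_0=2K,\quad \rho_{i+1}=\rho_i+2K(2\rho_i+1)^d\ \ (i=0,1),\quad h=2K(2\rho_2+1),\quad R=2h.$$
A \emph{crowd} is a set of $K$ rings whose sites are within distance $R$ of one another, and whose times are within $R\delta$ of one another. In a cube of side $4\mu$, during a time interval of length $4\mu$, the expected number of crowds is $O(\mu^{d+1}\delta^{K-1})\le1/2$. So the expected number of $\lceil L^2\rceil$-tuples of disjoint crowds there is at most $2^{-L^2}$. Thus w.v.h.p.\ no such region in $[-n^3,n^3]^d\times[0,n^3]$ contains $L^2$ disjoint crowds. We assume this, and the rest of the proof is deterministic.

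Suppose that an $m$-regular history creates a cluster of diameter greater than $\mu$. Stop it at the first such move, and call the cluster $\Cc$. Its diameter is at most $2\mu+2$. So that every $t_j$ is defined, continue the history with fills alone, at intervals of length $\delta$.

From now on, `ring' means a ring used to grow a site of $\Cc$. By (H2), these all lie in one region of the kind above. Take a maximal family of disjoint crowds, and let $X$ contain one site from each. Then $|X|\le L^2$, and
\begin{equation}\label{eq:X}
\text{every site of every crowd is within distance $2R$ of $X$.}
\end{equation}

We first bound the height of $\Cc$. The idea is that, away from $X$, the top of $\Cc$ rises more slowly than the level.

\begin{claim}\label{claim:height}
$\Cc$ meets only $O(L^2)$ layers.
\end{claim}

\begin{proof}[Proof of claim]
Put $a=2K$. Let $\Cc_j$ be the set of sites of $\Cc$ of height at least $j$, and let $s_j$ be the first time that one of them is occupied. At any stage, the first site of a component of $\Cc_j$ had height $j$ or lay just above the level. Call $j$ \emph{quiet} if no point of $X$ has height within $3R$ of $j$.

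Let $j$ be quiet. We assert that the components of $\Cc_j$ have diameter less than $a$ until time $s_j+R\delta$, or until layer $j+a$ is filled if that happens first. Otherwise, (H1) and Lemma~\ref{lma:AL} give a component of diameter at most $2a$ with at least $K$ rings in $[s_j,s_j+R\delta]$. Its first site has height in $[j,j+a]$, so these rings contain a crowd with heights in $[j,j+3a]$. This contradicts~\eqref{eq:X}.

Suppose also that $\Cc$ meets layers $j$ and $j+a$. It then contains a path that crosses from one to the other while staying between them, and this path is complete before layer $j+a$ is filled. Hence $t_{j+a}>s_j+R\delta$, and so $t_j>s_j+2a\delta$. Up to time $s_j+2a\delta$ the level is therefore less than $j$, and every component of $\Cc_j$ meets layer $j$. It follows that $s_{j+a}>s_j+2a\delta$.

Now follow the quantity $t_j-s_j$ along $j=j_0,j_0+a,j_0+2a,\dots$, where $j_0$ is the lowest layer of $\Cc$. It starts at most at $\delta$, by (H2), and it is non-negative whenever $\Cc$ meets layer $j$. It decreases by at least $a\delta$ in a step from a quiet $j$, and increases by at most $a\delta$ in any other step. Only $O(L^2)$ values of $j$ are not quiet, so there are $O(L^2)$ steps.
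\end{proof}

By (H2), $\Cc$ is grown in $O(L^2)$ phases. We next show that it cannot spread far sideways in one phase. Fix a coordinate $i\le D$, and let $X_i$ be the set of $i$th coordinates of points of $X$. At a given stage, call $z\in\Z$ \emph{exposed} if some site $x\in\Cc$ with $x_i=z$ belongs to a cluster of diameter at least $h$.

\begin{claim}\label{claim:width}
Suppose that $z$ is at distance more than $m+5R$ from $X_i$, and from every value exposed at the start of phase $k$. Then $z$ is not exposed at the end of phase $k$.
\end{claim}

\begin{proof}[Proof of claim]
Let $S=\{x:|x_i-z|\le m+R\}$. By~\eqref{eq:X}, no crowd has a site within distance $R$ of $S$. Call a ring \emph{recent} if it occurs in $[t_{k-\rho_0},t_{k+1}]$, an interval of length at most $R\delta$. Call a site \emph{$\rho$-close} if it is within distance $\rho$ of the site of a recent ring. For $p\in\{0,1\}$ we have:
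\begin{equation}\label{eq:close}
\text{if $W\subset S$ is built from $\rho_p$-close seeds, then all sites of $W$ are $\rho_{p+1}$-close.}
\end{equation}
Indeed, let $a=2K(2\rho_p+1)^d$. If $W$ had a component of diameter at least $a$, then Lemma~\ref{lma:AL} would give $K(2\rho_p+1)^d$ seeds in a set of diameter at most $2a$. There would then be $K$ recent rings within distance $\rho_p$ of that set, and these would form a crowd. So each site of $W$ is within distance $a$ of a seed, which proves~\eqref{eq:close}.

Consider a cluster at the start of the phase that is contained in $\Cc$, meets $S$ and reaches height at least $k$. Its diameter is less than $h$. By (H2), its rings occur within time $h\delta$ of one another, so it has fewer than $K$ of them. By (H1) and Lemma~\ref{lma:AL}, its diameter is in fact less than $\rho_0$. By (H2) again, its rings are recent, and so all of its sites are $\rho_0$-close. The ring sites of $\Cc$ grown during the phase are trivially $\rho_0$-close.

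We may assume that some site is grown during the phase. Look at the configuration just before the last such move. It contains no $m$-trigger.

Let $x\in\Cc$ be an active site in layer $k+1$ with $|x_i-z|\le R$. Its component among the active sites of layers $k+1$ and $k+2$ has diameter less than $m$, and so lies in $S$. A site in these two layers has only one neighbour outside them. The component is therefore built from the sites present at the start of the phase and the new ring sites. By~\eqref{eq:close}, $x$ is $\rho_1$-close.

Next, take a slab $\{x:x_i\in\{z',z'+1\}\}$ contained in $\{x:|x_i-z|\le R\}$. When a bootstrap move of this phase occupies a site above layer $k+1$, that site has three active neighbours, at most one of which is outside the slab. So the active sites of $\Cc$ in the slab are built from those present at the start of the phase, the new ring sites, and those in layer $k+1$. All of these seeds are $\rho_1$-close. Hence every active site of $\Cc$ with $|x_i-z|\le R$ is $\rho_2$-close.

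Finally, suppose that $z$ is exposed at the end of the phase, because of a site $x$. The cluster of $x$ contains a path from $x$ that stops on first reaching distance $h/2$. Any site on this path that was grown before the phase lay in a cluster that has since changed, and which therefore reached height at least $k$. So every site of the path is $\rho_2$-close, except perhaps the last site grown. The path has $K+1$ sites at mutual distance more than $2\rho_2$. They give $K$ distinct recent rings that form a crowd within distance $R$ of $S$, a contradiction.
\end{proof}

Initially nothing is exposed, and at the end the $i$th coordinate of every site of $\Cc$ is exposed. By the two claims, these coordinates lie within distance $O(mL^2)$ of $X_i$, and so $\Cc$ has width $O(mL^4)$ in direction $i$. Together with Claim~\ref{claim:height}, this shows that its diameter is less than $\mu$, a contradiction.
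\end{proof}

\section{Comparing faces of different shapes}\label{sec:area}

In this section we show that the time needed to advance by one layer is governed by the area of the face. Fix $A\ge1$, and set
$$m=\lceil L^{A+3}\rceil,\qquad\mu=\lceil mL^5\rceil,\qquad M=\lceil\mu L^{A+1}\rceil,\qquad\kappa=\lceil M\mu L^{A+1}\rceil.$$

The \emph{eager process} over $\Lambda$ is the following history. It makes a fill whenever an $m$-trigger is present. Otherwise it makes a bootstrap move whenever one is possible, using some fixed order of the sites, and it makes every available ring move. Each ring move thus sets off an instantaneous cascade, which does not increase the maximal occupied height. By the state at time $t$ we mean the state after any such cascade.

The eager process contains the cylinder process. Suppose that $\Lambda$ contains $n^{1/4}$ disjoint cubes of side $m+1$. Then by Lemma~\ref{lma:nucleate}, w.v.h.p.\ each of the first $M$ phases lasts at most $\delta$, and so the eager process is $m$-regular up to its $M$th fill.

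We will use the following comparison. For each of the first $M$ fills of an eager process, choose a trigger that caused it, and take the cluster containing that trigger at that stage. Consider a second eager process with the same clocks, whose underlying graph contains all of these clusters, with their edges. Then
\begin{equation}\label{eq:compare}
\text{the second process reaches level $M$ no later than the first.}
\end{equation}
Indeed, a cluster is grown using only its own earlier sites and the filled layers. If the second process has kept pace for $k$ fills, then it also occupies the next chosen cluster in time, and so it keeps pace for $k+1$ fills.

The \emph{$N$-cell process} is the eager process over a union of $N$ pairwise non-adjacent cubes of side $\kappa$. The cells interact only through the fills, so their positions do not matter. For $n\le V\le n^{D+1}$, let $N=\lfloor V/\kappa^D\rfloor$ and define
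$$\theta(V)=\frac1M\,\Ex\big[\min\{t_M,M\delta\}\big],$$
where $t_M$ refers to the $N$-cell process. By~\eqref{eq:compare}, $\theta$ is non-increasing, and clearly $\theta\le\delta$.

\begin{prop}\label{prop:area}
Let $n^{1/3}\le\ell\le n^2$. The cylinder process over $\Lambda$ satisfies the following w.v.h.p.
\begin{itemize}
\item[$(i)$] If $\Lambda$ is an $n$-box and $|\Lambda|\ge2V$, then the first $\ell$ layers are full at time $\ell(\theta(V)+L^{-A})$.
\item[$(ii)$] If $\Lambda$ is an $n$-wall and $|\Lambda|\le V/2$, then no site above height $\ell$ is occupied by time $\ell(\theta(V)-L^{-A})$.
\end{itemize}
\end{prop}

\begin{proof}
For $(i)$, place $N$ cells inside $\Lambda$. Run the $N$-cell process with the clocks of the cylinder process, but pause for time $L^2/m\le L^{-A-1}$ before each fill, ignoring all rings during the pause. By the strong Markov property, deleting the pauses leaves a copy of the $N$-cell process.

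Assume that $S(m)$ holds. By induction, the cylinder process contains the paused process, and all of its layers up to the current level are full over the whole of $\Lambda$. For when a trigger appears in a cell, Lemma~\ref{lma:spread} shows that the next layer is full by the end of the pause.

So w.v.h.p.\ the first $M$ layers are full within time $\min\{t_M,M\delta\}+ML^{-A-1}$. At the end of the $M$th pause we restart, retaining only the first $M$ layers, and we do this $\lceil\ell/M\rceil$ times. The resulting copies of $\min\{t_M,M\delta\}$ are independent, have mean $M\theta(V)$ and are at most $M$. Since $M$ is polylogarithmic, Hoeffding's inequality gives $(i)$.

For $(ii)$, run the eager process over $\Lambda$, and let $\sigma=\min\{t_M,M\delta\}$ for this process. By Proposition~\ref{prop:local}, w.v.h.p.\ the $M$ clusters in~\eqref{eq:compare} have diameter at most $\mu$, and no site above height $M+\mu+1$ is occupied at time $\sigma$.

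Independently, partition $\Z^D$ into a uniformly shifted grid of cubes of side $\kappa$. Keep the cubes that meet $\Lambda$, and delete the edges between the columns over different cubes. At most $(1+o(1))|\Lambda|/\kappa^D\le N$ cubes are kept, so the eager process on this graph is a cell process with at most $N$ cells. The probability that the grid cuts one of the $M$ clusters is at most
$$DM\mu/\kappa+n^{-\omega(1)}=O(L^{-A-1}).$$
If it cuts none of them, then~\eqref{eq:compare} applies. Therefore
$$\Ex[\sigma]\ge M\big(\theta(V)-O(L^{-A-1})\big).$$

At time $\sigma$, occupy everything up to height $M+\mu+1$ and restart. W.v.h.p.\ this only enlarges the cylinder process. We do this $\lfloor\ell/(M+\mu+1)\rfloor$ times. Since $\mu+1=O(ML^{-A-1})$, Hoeffding's inequality gives $(ii)$.
\end{proof}

\section{Filling layers on a schedule}\label{sec:schedule}

It remains to see how $\theta$ varies with $V$. For this we use a cruder comparison, none of whose parameters depends on $A$. Set
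$$m_0=\lceil L^{d+4}\rceil,\qquad\mu_0=\lceil m_0L^5\rceil,\qquad Q=[-\mu_0,\mu_0]^D\times[1,2\mu_0+1],$$
and let $\nu=(\mu_0+1)|Q|$ and $\Delta=1/(4\nu)$.

The \emph{scheduled process} with spacing $\tau$ is the history that makes fills at times $\tau,2\tau,\dots$, and makes all available ring and bootstrap moves. Let $E$ be the event that the scheduled process confined to $Q$ contains an $m_0$-trigger at the end of phase $\mu_0$, and let $q(\tau)=\Pr(E)$. After rescaling time by $\tau$, we see that $q(\tau)$ is the probability of a fixed increasing event when the clocks have rate $\tau$. In particular, $q$ is continuous and non-decreasing. For $n\le V\le n^{D+1}$, let $\tau(V)$ be the least $\tau$ with $q(\tau)=1/V$.

\begin{lma}\label{lma:tau}
We have $L^{-d-2}\le\tau(V)\le\delta$. Moreover, whenever all terms are defined,
$$\tau(4V)\le(1-\Delta)\,\tau(V),$$
and $\tau(V/L^C)\le(1+o(1))\,\tau(V)$ for each constant $C$.
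\end{lma}

\begin{proof}
Lemma~\ref{lma:nucleate}, applied in the last phase, gives $q(\delta)\ge e^{-O(\sqrt L)}>1/n$. So $\tau(V)$ exists and is at most $\delta$.

For each of the $\nu$ pairs consisting of a site of $Q$ and a phase, let a bit record whether that site rings in that phase. The bits are independent, and each equals $1$ with probability $p=1-e^{-\tau}$. Let $1\le a\le m_0$. If $E$ occurs, then by (H1) and Lemma~\ref{lma:AL} there is at some stage a cluster of diameter at most $2a$ with at least $a/2$ ring sites. By (H2), it is grown within $2a+1$ consecutive phases. Thus $E$ implies an event that depends only on the bits, and whose probability is at most
\begin{equation}\label{eq:crude}
\nu\big((2a+1)^{d+1}p\big)^{a/2}.
\end{equation}
With $\tau=L^{-d-2}$ and $a=\lceil L\rceil$, this is $n^{-\omega(1)}$, which gives the lower bound on $\tau(V)$.

Now let $\tau=\tau(V)$, and work in rescaled time. Deleting each ring with probability $\Delta$ changes the rate to $(1-\Delta)\tau$. W.v.h.p.\ there are at most $2\nu$ rings relevant to $E$, and in that case none of them is deleted with probability at least $1/2$. So $q((1-\Delta)\tau)\ge1/(4V)$, which is the second assertion.

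For the last assertion, we use the following inequality~\cite[Theorem~2.38]{Gr}. If $F$ is an increasing event depending on finitely many independent bits of parameter $p$, then $\log\Pr_p(F)/\log p$ is non-increasing in $p$.

Generate the rings as follows. For each site and phase, first choose a set of ring times of rate $\tau$, conditioned to be non-empty, and then use this set only if the corresponding bit is $1$. Let $\xi$ be the collection of all these sets. Given $\xi$, the event $E$ is increasing in the bits, and we write $q_\xi(p)$ for its probability. Taking $a=\lfloor L^{1/(4d+4)}\rfloor$ in~\eqref{eq:crude} shows that $q_\xi(p)\le e^{-a}$ for every $\xi$.

Fix $0<\eta<1$, and let $p'=1-e^{-(1+\eta)\tau}\ge(1+\eta/2)p$. Since $\log(1/p)=O(\log L)$, the inequality above gives
$$q_\xi(p')\ge q_\xi(p)^{\log p'/\log p}\ge q_\xi(p)\,e^{c\eta a/\log L}\ge L^Cq_\xi(p)$$
for some $c=c(d)>0$ and all large $n$. A Poisson variable conditioned to be positive is stochastically increasing in its mean. Hence clocks of rate $(1+\eta)\tau$ dominate the configuration obtained from $\xi$ with bits of parameter $p'$. Averaging over $\xi$, we get $q((1+\eta)\tau)\ge L^C/V$, as required.
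\end{proof}

\begin{lma}\label{lma:schedule}
There is a constant $B_0=B_0(d)$ such that, for any $n$-box $\Lambda$ and $n/2\le\ell\le2n$, the cylinder process over $\Lambda$ satisfies the following w.v.h.p.
\begin{itemize}
\item[$(i)$] If $|\Lambda|\ge L^{B_0}V$, then the first $\ell$ layers are full at time $(1+\Delta/4)\ell\tau(V)$.
\item[$(ii)$] If $|\Lambda|\le L^{-B_0}V$, then no site above height $\ell$ is occupied by time $(1-\Delta/4)\ell\tau(V)$.
\end{itemize}
\end{lma}

\begin{proof}
Write $\tau=\tau(V)$, and extend the clocks to negative times. For $y\in\Z^D$ and $k\in\Z$, let $E_{y,k}$ be the translate of $E$ by $(y,k-\mu_0)$ in space and by $(k-\mu_0)\tau$ in time. It concerns a trigger at level $k$, and has probability $1/V$.

For $(i)$, choose $B_0$ so that $\Lambda$ contains $L^2V$ disjoint translates of $[-\mu_0,\mu_0]^D$. Then w.v.h.p., for each $k\le3n$, the event $E_{y,k}$ occurs for one of their centres $y$. Assume this, and also $S(m_0)$. Translate the cylinder process upwards, so that it starts with all layers up to $\mu_0$ full.

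We show by induction that layer $k$ is full at time $k\tau$. This is clear for $k\le\mu_0$. If it holds for all layers up to $k\ge\mu_0$, then the cylinder process contains the scheduled process that defines $E_{y,k}$. So at time $(k+1)\tau$ it contains a connected set as in Lemma~\ref{lma:spread}. As $\tau\ge L^2/m_0$, layer $k+1$ is then full. Thus $\ell$ new layers are full at time $(\ell+\mu_0)\tau$, which proves $(i)$.

For $(ii)$, let $M_0=\lceil20(\mu_0+1)/\Delta\rceil$. Run the scheduled process over $\Lambda$, which contains the cylinder process. Stop it when an $m_0$-trigger first appears or the level reaches $M_0$, and let $\sigma$ be the time at which this happens. This history is $m_0$-regular, so w.v.h.p.\ its clusters have diameter at most $\mu_0$. Since bootstrap moves cannot increase the maximal height, the cylinder process then has no site above height $M_0+\mu_0+1$ at time $\sigma$.

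Suppose that the history is stopped by a trigger at level $k$, and let $(y,k+1)$ be a site of the trigger. If its cluster has diameter at most $\mu_0$, then the cluster lies in $Q+(y,k-\mu_0)$, and by (H2) it is grown after time $(k-\mu_0)\tau$. So $E_{y,k}$ occurs. Hence
$$\Pr(\sigma<M_0\tau)\le M_0|\Lambda|/V+n^{-\omega(1)}\le\Delta/20,$$
if $B_0$ is large enough. It follows that
$$\frac{\Ex[\sigma]}{M_0+\mu_0+1}\ge(1-\Delta/10)\,\tau.$$
Restarting at time $\sigma$ from height $M_0+\mu_0+1$ and applying Hoeffding's inequality, as before, we obtain $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Choose $B=B(d)$ so that $B\ge2B_0+3$ and $L^{-B}\le\Delta L^{-d-2}/4$. Let $\theta$ be the function of Section~\ref{sec:area}, defined with $A'=A+2B+1$ in place of $A$. Let $V\in I$.

Apply Proposition~\ref{prop:area}$(ii)$ with $\ell=n$, and Lemma~\ref{lma:schedule}$(i)$ with $\ell=n+1$, to a cube of area between $V/4$ and $V/2$. Similarly, apply Proposition~\ref{prop:area}$(i)$ with $\ell=n+1$, and Lemma~\ref{lma:schedule}$(ii)$ with $\ell=n$, to a cube of area between $2V$ and $4V$. In each case the two conclusions must be compatible, so
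\begin{equation}\label{eq:sandwich}
\Big(1-\frac\Delta4\Big)\tau(L^{B_0+1}V)-2L^{-A'}\le\theta(V)\le\Big(1+\frac\Delta4\Big)\tau(L^{-B_0-1}V)+2L^{-A'}.
\end{equation}

Set $v=1/\theta$. By~\eqref{eq:sandwich} and Lemma~\ref{lma:tau}, we have $1/\delta\le v\le L^B$, and $(d)$ holds. Parts $(a)$ and $(b)$ now follow from Proposition~\ref{prop:area} and the choice of $A'$. Finally, writing $V'=L^{B_0+1}V$, we have
$$\theta(V)-\theta(L^BV)\ge\Big(1-\frac\Delta4\Big)\tau(V')-\Big(1+\frac\Delta4\Big)\tau(4V')-4L^{-A'}\ge\frac\Delta2\,\tau(V')-4L^{-A'}\ge L^{-B}.$$
Since $\theta\le1$, this implies $(c)$.
\end{proof}

\section{Deducing Theorems~\ref{thm:two} and~\ref{thm:pyramids} from Theorem~\ref{thm:speed}}\label{sec:proof}

Fix an assignment $\varphi$ of colours to $U$. We will keep each colour $\varphi(u)$ slightly ahead of all its rivals in direction $u$. For positive integers $a$, $g$, $f$ and $b$ with $g<f$, define the \emph{cap}
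$$C_u(a,g,f)=\big\{x:g<x_u\le f,\ |x|_u\le a\big\}.$$
Say that a configuration has \emph{profile} $(a,g,f,b)$ if
\begin{itemize}
\item[(P1)] all coloured sites lie in $[-b,b]^d$;
\item[(P2)] for each $u\in U$, every coloured site with $x_u>g$ has colour $\varphi(u)$;
\item[(P3)] for each $u\in U$, every site of $C_u(a,g,f)$ has colour $\varphi(u)$.
\end{itemize}
Note that this forces $a\le b$ and $f\le b$. We call $f-g$ the \emph{lead}. Let $\gamma=100^{-d}$, and say that the profile is \emph{good} if
$$b\le(1+\gamma)a\qquad\text{and}\qquad f-g\ge a(\log a)^{-3B-1}.$$

\begin{prop}\label{prop:good}
Suppose that the initial configuration has a good profile with $a=n$. Then the conclusion of Theorem~\ref{thm:pyramids} holds with probability tending to $1$ as $n\to\infty$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:speed} with $A=10dB$, and let $v_0=v(n^D)$. Choose $\eta=\eta(n)\to0$, with $\eta\ge1/L$, so that all values of $v$ lie within $\eta v_0/2$ of $v_0$. Put $t=n^{3/5}$ and $V_i=(2^in)^D$. We first follow the process for a single step of duration $t$.

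\begin{claim}\label{claim:step}
Suppose that the configuration has profile $(a,g,f,b)$, where
$$2^in\le a<2^{i+1}n,\qquad1\le2^i\le2L^B,\qquad b\le(1+\gamma)a,\qquad f-g\ge nL^{-3B-2}.$$
Then w.v.h.p., a time $t$ later, it has profile $(a',g',f',b')$, where
\begin{align*}
a'&=a+\lfloor(1-\eta)v_0t\rfloor,&g'&=g+\big\lceil(v(V_{i-1})+L^{-A})t\big\rceil,\\
b'&=b+\lceil(1+\eta)v_0t\rceil,&f'&=f+\big\lfloor(v(V_i)-2L^{-A})t\big\rfloor.
\end{align*}
\end{claim}

\begin{proof}[Proof of claim]
All four increments are less than $n^{2/3}$. In particular, $f-g'\ge nL^{-3B-2}/2$.

Until some colour leaves $[-b',b']^d$, the sites of any given colour with $x_u>b$ are contained in a cylinder process in direction $u$. This process is over $[-b',b']^D$, starts from height $b$, and uses the clocks of that colour. By Theorem~\ref{thm:speed}$(b)$, w.v.h.p.\ no colour leaves $[-b',b']^d$ during the step. This gives (P1), and also rules out explosion.

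Next, consider a colour other than $\varphi(u)$. It cannot enter $C_u(a,g,f)$, and $g'<f$. So until it passes height $g'$ in direction $u$, its sites with $x_u>g$ are contained in a cylinder process started from height $g$ over the frame
$$\Lambda=[-b',b']^D\setminus[-a,a]^D.$$
This is an $n$-wall, and $|\Lambda|\le2D\cdot2\gamma a\cdot(5a)^{D-1}\le V_{i-1}/2$. By Theorem~\ref{thm:speed}$(b)$, w.v.h.p.\ the colour does not pass height $g'$ during the step. This gives (P2).

Consequently, $\varphi(u)$ grows without obstruction in the half-space $\{x_u>g'\}$ throughout the step. We apply Theorem~\ref{thm:speed}$(a)$, for time $t-n^{1/2}$, to the faces of the box $C_u(a,g',f)$. Its outer face has area at least $2V_i$, so w.v.h.p.\ it advances to $f'$. Each of its $2D$ lateral faces is an $n$-box of area at least $2L^{-A}n^D$, so w.v.h.p.\ it advances to $a'$.

We use the remaining time $n^{1/2}$ to fill in the edges. Start from the coloured box $C_u(a,g',f')$, and extend it one layer at a time, in each lateral direction in turn, until it becomes $C_u(a',g',f')$. Each new layer already contains a coloured translate of a lateral face of $C_u(a,g',f)$. By Lemma~\ref{lma:spread} with $m=\lfloor n^{1/2}\rfloor$, w.v.h.p.\ each layer is completed within time $L^2/m$ of the previous one. There are $O(n^{2/3})$ layers, so the total time is less than $n^{1/2}$. This gives (P3).
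\end{proof}

Choose $J$ with $L^B\le2^J<2L^B$, and repeat Claim~\ref{claim:step} until $a\ge2^Jn$. We call this sequence of steps an \emph{epoch}, and write $n'\le3L^Bn$ for the final value of $a$. The parameters evolve deterministically.

\begin{claim}\label{claim:epoch}
The hypotheses of Claim~\ref{claim:step} hold throughout the epoch, and the final profile is good.
\end{claim}

\begin{proof}[Proof of claim]
In each step, $b-a$ increases by at most $3\eta(a'-a)$. So the bound $b\le(1+\gamma)a$ is preserved.

In a step with $2^in\le a<2^{i+1}n$, the lead increases by at least
$$\big(v(V_i)-v(V_{i-1})\big)t-4L^{-A}t.$$
The first term is non-negative. The epoch lasts for time at most $2n'$, so the error terms sum to at most $24nL^{B-A}$. This is less than half of the initial lead, and so the lead stays above $nL^{-3B-2}$.

For each $0\le i<J$, the steps with $2^in\le a<2^{i+1}n$ last for a total time of at least $n/(2v_0)\ge nL^{-B}/2$. Summing over $i$ and using Theorem~\ref{thm:speed}$(c)$, we find that the final lead is at least
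$$\frac{n}{2L^B}\big(v(V_{J-1})-v(V_{-1})\big)\ge\frac n{2L^{2B}}\ge\frac{n'}{6L^{3B}}\ge n'(\log n')^{-3B-1}.\qedhere$$
\end{proof}

An epoch has fewer than $n$ steps, so it fails with probability at most $1/n$. If it succeeds, we begin a new epoch with $n'$ in place of $n$. Since $n'\ge2n$, all epochs succeed with probability at least $1-2/n$.

Suppose that they do, and fix $\varepsilon>0$. Since $\eta\to0$, we have $b/a\to1$. The intervals $(g,f]$ of consecutive steps overlap, and $f\to\infty$. So if $x_u$ is large enough, then there is a step at which $g<x_u\le f$ and $b\le(1+\varepsilon)a$. If also $x_u\ge(1+\varepsilon)|x|_u$, then $|x|_u\le f/(1+\varepsilon)\le a$. Hence $x$ lies in the cap in direction $u$, and has colour $\varphi(u)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:pyramids}]
By the Markov property, it suffices to reach a configuration with a good profile with positive probability, for some large $n$. Take $a=n$, $g=n+2$ and $f=b=\lfloor(1+\gamma)n\rfloor$.

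For Theorem~\ref{thm:pyramids}, the target configuration gives colour $\varphi(u)$ to the cap $C_u(a,g,f)$ and to the straight segment joining it to $2u$, for each $u\in U$.

For Theorem~\ref{thm:two}, we may assume that the red site has larger first coordinate than the blue site. Let $\varphi(-e_1)$ be blue, and let $\varphi(u)$ be red for all other $u$. Join each cap to the initial site of its colour by a straight segment in direction $u$.

In both cases the target sets of the different colours are disjoint, and no site outside one of these sets has three neighbours in it. With positive probability, the first colourings at rate $1$ add the sites of the target sets one by one, each next to a site that already has its colour. Instantaneous colourings then stay inside the target sets, and we reach the target configuration. It has the good profile $(a,g,f,b)$, so Proposition~\ref{prop:good} completes the proof.
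\end{proof}

\section{Some open problems}\label{sec:open}

We expect that the partitions in Theorem~\ref{thm:pyramids} are the only possible outcomes. Proving this would require control of faces that are shared between several colours.

\begin{conj}
Let $d\ge3$ and $r=3$. For every non-empty finite initial configuration, the conclusion of Theorem~\ref{thm:pyramids} almost surely holds for some random assignment $\varphi$. In particular, at most $2d$ colours survive.
\end{conj}

For $4\le r\le d$ the same geometry should apply, but two steps of the proof break down. The density at which a layer fills is no longer a negative power of $\log n$, so crowds are not rare. Also, a large droplet can no longer be completed to a full layer in negligible time.

\begin{prob}
Prove an analogue of Theorem~\ref{thm:speed} for $4\le r\le d$.
\end{prob}

When $r>d$, and in the planar model of~\cite{AGJM} in which two-neighbour infections have a finite rate, information should travel along a face only at bounded speed. A face then cannot be described by its area alone, and a different idea seems to be needed.

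\begin{prob}
Prove that two colours can coexist in these models.
\end{prob}

\end{document}
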